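\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\bX}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\noindent{\bf Proof}.\quad}
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\sc\Large When Can the Sparse Single-Index Model\\[2mm]
Be Estimated in Polynomial Time?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $Y=f^\star(\theta^{\star T}\bX)+W$, where the smooth link $f^\star$ and the $s$-sparse index $\theta^\star\in\R^p$ are unknown. Alquier and Biau proved that this model can be estimated at a one-dimensional rate when $p$ is far larger than the sample size $n$. We ask whether this can be done in a time that is polynomial in $p$, with a degree independent of $s$. For i.i.d.\ covariates with a density, an interval as support and enough moments, the answer depends only on whether the Laplace transform of their law has a zero in a suitable region. If it has none, an estimate whose cost is linear in $p$ finds the active variables and attains the one-dimensional rate, for every fixed link and index. If it has one, and sparse parities with noise are hard to learn, then no polynomial-time estimate is even consistent. All bounded laws and all lattice laws are hard in this sense. Under the same conjecture, the polynomial-time minimax rates are those of deconvolution: $(\log n)^{-k}$ for Gaussian covariates and $k$ derivatives, and $n^{-\Theta(1/s)}$ for Laplace covariates. Under its quantitative form, the best risk attainable in time $p^\tau$ over arbitrary bounded designs is of order $\tau^{-2k}$.
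\end{abstract}

\section{Introduction}
Suppose that we observe a sample $\mathcal D_n$ of $n$ independent copies of a pair $(\bX,Y)\in\R^p\times\R$ such that
\begin{equation}\label{model}
Y=f^\star(\theta^{\star T}\bX)+W,\qquad \E[W|\bX]=0 .
\end{equation}
The link $f^\star$ is unknown and has $k$ derivatives. The index $\theta^\star$ is unknown and has at most $s$ nonzero coordinates. We wish to estimate the regression function $r^\star(\mathbf x)=f^\star(\theta^{\star T}\mathbf x)$ when $p$ is much larger than $n$.
\medskip

The statistical side of this problem is well understood. Ga\"iffas and Lecu\'e \cite{GL} obtained the rate $n^{-2k/(2k+1)}$ in fixed dimension. Alquier and Biau \cite{AB} then showed that, for any bounded design, a draw from a Gibbs posterior has an excess risk of order
\begin{equation}\label{ABrate}
\left(\frac{\log n}{n}\right)^{\frac{2k}{2k+1}}+\frac{s\log(pn)}{n}.
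\end{equation}
Their theorem needs no condition on the Gram matrix or on the shape of the link. They approximate the draw by a reversible jump Markov chain, without a bound on its running time, and they leave variable selection aside. The obvious alternative is to visit all $\binom ps$ supports.
\medskip

Methods with a guaranteed running time typically restrict the link. It may be required to be monotone (Kalai and Sastry \cite{KS}), or to have a nonzero average slope (Plan and Vershynin \cite{PV}; Yang, Balasubramanian and Liu \cite{YBL}). Screening methods assume that each active variable has a marginal effect (Fan and Lv \cite{FL}; Fan, Feng and Song \cite{FFS}). For a Gaussian design and a given link, the sample size needed by efficient methods is described by the generative exponent; see Damian, Pillaud-Vivien, Lee and Bruna \cite{DPLB} and, in the sparse case, Chen, Wu, Lu, Yang and Wang \cite{CWLYW}. For a given sparse function of independent variables, the leap of Abbe, Boix-Adser\`a and Misiakiewicz \cite{ABM} and its variants govern the cost of statistical query algorithms (Joshi, Misiakiewicz and Srebro \cite{JMS}). Finally, periodic links are known to be hard for particular designs \cite{Shamir,SZB,GVV}. The simplest instance is folklore: a product of random signs is the cosine of a linear form.
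\medskip

In this paper we ask which designs make \emph{all} links tractable. Let the covariates be independent with common law $\rho$, and consider the condition
$$\int e^{zx}\,\mathrm d\rho(x)\neq0\quad\text{for every $z\in\mathbb C$ such that $e^{zx}$ is bounded on the support of $\rho$.}$$
Our main result is a dichotomy. Under this condition and mild regularity, two passes over the variables identify the support, and the rate $(\log n/n)^{2k/(2k+1)}$ is attained at a cost linear in $p$. When the condition fails, the problem is as hard as learning sparse parities with noise, and no polynomial-time estimate improves on a constant prediction. The condition holds for the Gaussian, Laplace, logistic and Gamma laws. It fails for every nondegenerate bounded law. Thus the boundedness assumption of \cite{AB}, harmless as it is statistically, makes \emph{every} i.i.d.\ design intractable.
\medskip

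We also study the risk uniformly over the model. There, even the favorable designs pay a large price for computation, and the one-dimensional rate is replaced by the rates of deconvolution problems (Fan \cite{Fan}).
\medskip

The positive results rest on the Tauberian theorems of Wiener and Nyman. The connection between Wiener's theorem and bounded completeness of location families is classical, see Mattner \cite{Mattner}. Our screening statistic is a variant of the cumulative divergence of Zhou, Zhu, Xu and Li \cite{ZZXL}, and the second pass is a conditional screening in the sense of Barut, Fan and Verhasselt \cite{BFV}. Two limitations should be stated at once. The lower bounds are conditional on a standard complexity conjecture. Moreover, the dichotomy concerns independent covariates; for dependent ones we only determine the worst case.
\medskip

Section \ref{sec2} contains the notation, the estimate and the theorems. Section \ref{sec3} deals with the running time. All proofs are gathered in Section \ref{sec4}.

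\section{Single-index estimation in polynomial time}\label{sec2}
\subsection{Notation}
We fix an integer $k\ge1$ and let $\mathcal F_k$ be the set of $k$ times continuously differentiable functions $f:\R\to\R$ with $\|f^{(l)}\|_\infty\le1$ for $0\le l\le k$. In model (\ref{model}) we always take $f^\star\in\mathcal F_k$ and $\|\theta^\star\|_1=1$. We write $S^\star$ for the support of $\theta^\star$ and $X_1,\dots,X_p$ for the coordinates of $\bX$. As in \cite{AB}, the law of the noise may depend on $\bX$. Up to a change of scale, the following condition is theirs.
\medskip

\noindent\textbf{Assumption N.} $\E[e^{|W|}\,|\,\bX]\le8$.
\medskip

\noindent It is in force throughout, and it holds whenever $Y\in\{-1,1\}$. All limits are taken as $p\to\infty$, with $n=n(p)\le p$ and $\log p=o(n)$. We denote by $\|\cdot\|$ the $L_2$-norm for the law of $\bX$, and set
$$\mathcal E(\hat r)=\E\|\hat r-r^\star\|^2,\qquad \psi_n=\left(\frac{\log n}{n}\right)^{\frac{2k}{2k+1}}.$$

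Let $\rho$ be a law on $\R$ which is not a point mass. We let $\mathcal M(\rho,s)$ be the set of models in which $\bX\sim\rho^{\otimes p}$ and $|S^\star|\le s$. A \emph{signal} is a pair $(f,\vartheta)$, where $f\in\mathcal F_k$ and $\vartheta\in(\R\setminus\{0\})^s$ for some $s$, such that $\|\vartheta\|_1=1$ and
$$v(f,\vartheta):=\Var f(\vartheta_1X_1+\dots+\vartheta_sX_s)>0 .$$
The subfamily $\mathcal M(\rho,f,\vartheta)$ consists of the models in which $f^\star=f$ and the nonzero coordinates of $\theta^\star$ are those of $\vartheta$, in arbitrary positions. Two conditions on $\rho$ will be used.
\medskip

\noindent\textbf{Assumption D.} The law $\rho$ has a density, its support is an interval, and $\E|X_1|^{4k}<\infty$.
\medskip

\noindent\textbf{Assumption Z.} $\E e^{zX_1}\ne0$ for every $z\in\mathbb C$ such that $x\mapsto e^{zx}$ is bounded on the support of $\rho$.
\medskip

An algorithm is a circuit, which may depend on $n$ and $p$, made of constants, arithmetic operations and comparisons. It may also read an auxiliary random vector independent of its input. Its \emph{cost} is its number of gates. An estimate maps $(\mathcal D_n,\mathbf x)$ to $\hat r(\mathbf x)$. For a family $\mathcal M$ of models, we put
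$$\mathcal R_\tau(\mathcal M)=\inf_{\hat r\text{ of cost at most }p^\tau}\ \sup_{\mathcal M}\ \mathcal E(\hat r).$$

The lower bounds rely on the sparse parity problem with noise (see Feldman, Gopalan, Khot and Ponnuswami \cite{FGKP}). A secret $(j_1,\dots,j_d)$ is drawn uniformly from $\{1,\dots,q\}^d$. Given the secret, an \emph{example} is a pair $(A,B)$, where $A$ is uniform on $\{-1,1\}^{d\times q}$, $B\in\{-1,1\}$, and
$$\E[B|A]=\tfrac12A_{1,j_1}\cdots A_{d,j_d}.$$
A predictor reads independent examples, then the matrix $A$ of a fresh example $(A,B)$, and returns $H\in[-1,1]$.
\medskip

\noindent\textbf{Assumption P.} For every $\tau\geq1$ there is an integer $d(\tau)$ such that, for each fixed $d\ge d(\tau)$, any sequence of predictors of cost $O(q^\tau)$ satisfies $\E[HB]\to0$ as $q\to\infty$.
\medskip

\noindent We speak of \textbf{Assumption P$_+$} if one can take $d(\tau)\le K\tau$ for some constant $K$. The best known algorithms have a cost $q^{cd}$ with $c>0$, see Valiant \cite{Valiant}. Placing one relevant bit in each row is only a convenience, since a random partition of the bits into $d$ rows achieves this with probability at least $e^{-d}$.

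\begin{rem}
The choice of arithmetic circuits is not essential. Once its randomness is fixed, our reduction builds the data by choosing between stored constants. For estimates given by Boolean circuits that read finitely many digits of the data, the Boolean version of Assumption {\bf P} is therefore enough.
\end{rem}

\subsection{Estimation procedure}\label{proc}
We first describe a routine that fits a link along each index of a finite list $\Theta\subset\R^p$. Let $M=\lceil(n/\log n)^{1/(2k+1)}\rceil$, and cut the real line at the points $\tan(\pi l/M-\pi/2)$, $0<l<M$. Let $\mathcal P$ be the space of functions that are polynomials of degree less than $k$ on each of the $M$ cells. Given a subsample, {\sc Fit}$(\Theta)$ uses one half of it to compute, for each $\theta\in\Theta$, a least squares fit in $\{g(\theta^T\cdot):g\in\mathcal P\}$, truncated to $[-1,1]$. It returns the index and the function with the smallest squared error on the other half.
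\medskip

We split $\mathcal D_n$ into three parts of size $\lfloor n/3\rfloor$, one for each of the following steps.
\medskip

\noindent\textbf{Step 1: selection.} For distinct $i,j\in\{1,\dots,p\}$, let
\begin{align*}
T_{0j}&=\sup_{b}\left|\operatorname{Cov}\left(Y,\one_{[X_j\le b]}\right)\right|,\\
T_{ij}&=\sup_{a,b}\left|\operatorname{Cov}\left(Y\one_{[X_i\le a]},\one_{[X_j\le b]}\right)\right|,
\end{align*}
and let $\hat T_{0j}$, $\hat T_{ij}$ be their empirical versions. Set $\eta=C_0\sqrt{\log(p)/n}$, where $C_0$ is the absolute constant of Lemma \ref{dev}, and
$$\hat S_1=\{j:\hat T_{0j}>\eta\},\qquad
\hat S=\hat S_1\cup\{j:\hat T_{ij}>\eta\text{ for some }i\in\hat S_1\}.$$
If one of these sets has more than $\log_3n$ elements, we stop and return $\hat r=0$.
\medskip

\noindent\textbf{Step 2: candidate indices.} For each $i\in\hat S_1$ and $j\in\hat S\setminus\{i\}$, run {\sc Fit} on the $n$ vectors $\cos(\pi l/n)e_i+\sin(\pi l/n)e_j$, $0\le l<n$. If it selects $\alpha e_i+\beta e_j$, put $\hat\gamma_{ij}=\beta/\alpha$ (and $\hat\gamma_{ij}=0$ if $\alpha=0$). Let $\hat\theta^{(i)}$ be the vector $e_i+\sum_j\hat\gamma_{ij}e_j$, divided by its $\ell_1$-norm.

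The list $\hat\Theta$ consists of the vectors $\hat\theta^{(i)}$, $i\in\hat S_1$, and of a coarse grid. The grid contains the vectors supported in $\hat S$ whose coordinates lie in $\{l/N:|l|\le N\}$, with $N=\lfloor n^{1/|\hat S|}/3\rfloor$. It has at most $n$ points, and reduces to $\{0\}$ if $\hat S$ is empty.
\medskip

\noindent\textbf{Step 3: final fit.} The estimate $\hat r$ is the function returned by {\sc Fit}$(\hat\Theta)$.
\medskip

Neither $s$ nor $\rho$ is used by the procedure. The idea of Step 2 is that, for independent covariates, the regression of $Y$ on two of them is again a single-index function. The ratios $\theta^\star_j/\theta^\star_i$ can thus be found by one-dimensional searches.

\subsection{A dichotomy}
\begin{theo}\label{main}
\begin{enumerate}
\item[(i)] Suppose that Assumptions {\bf D} and {\bf Z} hold. The estimate $\hat r$ has cost $O(pn^4)$. For every signal $(f,\vartheta)$, uniformly over $\mathcal M(\rho,f,\vartheta)$,
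$$\mathbb P(\hat S\ne S^\star)=O(1/n)\qquad\text{and}\qquad\mathcal E(\hat r)=O(\psi_n).$$
Moreover, $\mathcal E(\hat r)\to0$ uniformly over $\mathcal M(\rho,s)$, for every $s$.
\item[(ii)] Suppose that Assumption {\bf Z} fails, or that $\rho$ is carried by a lattice $a+h\mathbb Z$. Under Assumption {\bf P}, for every $\tau\ge2$ there is a signal $(f,\vartheta)$, with $d(\tau)$ active variables and an infinitely differentiable link, such that
$$\liminf_{p\to\infty}\ \mathcal R_\tau\big(\mathcal M(\rho,f,\vartheta)\big)\ge v(f,\vartheta)>0.$$
\end{enumerate}
\end{theo}

The signal in (ii) does not depend on $n$ or $p$, and it may be revealed to the statistician together with $\rho$. Only the positions of the active variables are hidden. Yet no estimate of cost $p^\tau$ does better than the best constant. For laws satisfying Assumption {\bf D}, Assumption {\bf Z} is therefore necessary and sufficient for consistency in polynomial time. Either two passes of screening succeed for all signals, or no polynomial-time method does.
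\medskip

Every infinitely divisible law whose support is an interval satisfies Assumption {\bf Z}, because its transform is an exponential on the relevant set. This covers the Gaussian, Laplace, logistic, Student, Gamma and log-normal laws. On the other hand, the mixture $\frac12\mathcal N(-a,1)+\frac12\mathcal N(a,1)$ violates it for each $a>0$, however small. So does a Gaussian law truncated at any level, as the next statement shows.

\begin{cor}\label{bounded}
Under Assumption {\bf P}, the conclusion of Theorem \ref{main} (ii) holds for every law $\rho$ with bounded support.
\end{cor}

\begin{rem}
When $\rho$ is uniform on $[-1,1]$, the hard link may be taken to be a small multiple of $\cos(\pi d\,\cdot)$. It belongs to the Sobolev ellipsoids of \cite{AB}, so the Gibbs estimate satisfies (\ref{ABrate}). Consequently, under Assumption {\bf P}, no algorithm of polynomial cost draws from the Gibbs posterior of \cite{AB} with vanishing error in total variation.
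\end{rem}

\subsection{Minimax rates under a time constraint}
The constant in the bound $O(\psi_n)$ of Theorem \ref{main} depends on the signal. This dependence cannot be removed.

\begin{theo}\label{rates}
Suppose that Assumption {\bf P} holds and that $\log p\le\sqrt n$. Let $\tau\ge6$ and $s\ge d(\tau)$. There are positive constants $c$ and $C$, independent of $n$ and $p$, such that the following bounds hold for large $p$.
\begin{enumerate}
\item[(i)] If $\rho$ is the standard Gaussian law, then
$$c\,(\log n)^{-k}\le\mathcal R_\tau\big(\mathcal M(\rho,s)\big)\le C\,(\log n)^{-k}.$$
\item[(ii)] If $\rho$ has the Laplace density $e^{-|x|}/2$, then
$$c\,n^{-8kd(\tau)/s}\le\mathcal R_\tau\big(\mathcal M(\rho,s)\big)\le C\,n^{-1/(120s)}.$$
This lower bound holds for every $\rho$ with a density of bounded variation.
\end{enumerate}
Both upper bounds are achieved by $\hat r$, and they do not require Assumption {\bf P}.
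\end{theo}

The constants in the exponents of (ii) are not sharp; the point is their common order $1/s$. The single-index model is meant to remove the curse of dimensionality. Under a time constraint the curse returns, with $s$ as the dimension.
\medskip

We finally come back to the setting of \cite{AB}. Let $\mathcal M_{\mathrm b}(s)$ be the set of models with $|S^\star|\le s$ in which $\bX$ has an arbitrary law on $[-1,1]^p$.

\begin{theo}\label{general}
Suppose that Assumption {\bf P}$_+$ holds. There are positive constants $c$ and $C$, depending only on $k$ and $K$, such that for all $\tau\ge6$ and $s\ge K\tau+4$,
$$c\,\tau^{-2k}\le\liminf_{p\to\infty}\mathcal R_\tau\big(\mathcal M_{\mathrm b}(s)\big)
\le\limsup_{p\to\infty}\mathcal R_\tau\big(\mathcal M_{\mathrm b}(s)\big)\le C\,\tau^{-2k}.$$
\end{theo}

Over arbitrary bounded designs, the attainable accuracy is thus set by the exponent of the running time and not by the sample size. The upper bound is reached by polynomial regression, in the spirit of Kalai, Klivans, Mansour and Servedio \cite{KKMS}, combined with convex aggregation (Juditsky and Nemirovski \cite{JN}).

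\section{Implementation and running time}\label{sec3}
The supremum that defines $\hat T_{ij}$ is attained at observed values of $a$ and $b$, so each statistic costs $O(n^3)$ operations. Step 1 computes $p$ statistics in the first pass and at most $p\log_3n$ in the second. In {\sc Fit}, each index leads to a linear least squares problem with $kM=O(n)$ unknowns, which costs $O(n^3)$. The routine is called $O(\log^2n)$ times, on lists of length $O(n)$. The total cost is
$$O\left(pn^3\log n+n^4\log^2n\right)=O(pn^4),$$
as announced in Theorem \ref{main}. It is less than $p^6$ for large $p$. We have not tried to reduce the power of $n$.

\section{Proofs}\label{sec4}
\subsection{Preliminary results}
We drop the stars on $f$, $\theta$, $r$ and $S$. Unless stated otherwise, $c$ and $C$ denote positive constants that may depend on $k$, $s$ and $\rho$, and may change from line to line. Four technical lemmas are postponed to Subsection \ref{tech}.
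\medskip

Suppose that $\bX\sim\rho^{\otimes p}$. For $I\subset\{1,\dots,p\}$, set
$$f_I(t)=\E f\Big(t+\sum_{l\notin I}\theta_lX_l\Big),\qquad
r_I=\E[r(\bX)\,|\,X_l,\ l\in I]=f_I\Big(\sum_{l\in I}\theta_lX_l\Big).$$
Clearly $f_I\in\mathcal F_k$ whenever $f\in\mathcal F_k$. We abbreviate $\{j\}$ to $j$ and $\{i,j\}$ to $ij$. By independence,
\begin{equation}\label{Tform}
\begin{split}
T_{0j}&=\sup_b\left|\E\left[(r_j-r_\emptyset)\one_{[X_j\le b]}\right]\right|,\\
T_{ij}&=\sup_{a,b}\left|\E\left[(r_{ij}-r_i)\one_{[X_i\le a,\,X_j\le b]}\right]\right|.
\end{split}
\end{equation}
Hence $T_{0j}=0$ if and only if $r_j=r_\emptyset$, and $T_{ij}=0$ if and only if $r_{ij}=r_i$. Both quantities vanish when $j\notin S$, and both are $1$-Lipschitz functions of $r\in L_2$. For $t\ge0$, define
$$S_1(t)=\{j:T_{0j}>t\},\qquad S(t)=S_1(t)\cup\{j:T_{ij}>t\text{ for some }i\in S_1(t)\}.$$
By Lemma \ref{dev}, under Assumption {\bf D}, with probability at least $1-1/n$,
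\begin{equation}\label{sandwich}
S_1(2\eta)\subset\hat S_1\subset S_1(0)\qquad\text{and}\qquad S(2\eta)\subset\hat S\subset S .
\end{equation}

Our first lemma is the dual form of two classical theorems. Wiener's theorem \cite{Wiener} states that the translates of $\varphi\in L_1(\R)$ span a dense subspace if the Fourier transform of $\varphi$ has no zero. Nyman's theorem \cite{Nyman} (see also Dales \cite[Section 4.7]{Dales}) states that the right translates of $\varphi\in L_1(0,\infty)$ span a dense subspace of $L_1(0,\infty)$ if the support of $\varphi$ contains $0$ and its Laplace transform has no zero in the closed right half-plane.

\begin{lem}\label{tauber}
Let $g$ be bounded and continuous, and let $Z$ be a real random variable with a density.
\begin{enumerate}
\item[(a)] Suppose that $\E e^{\ii\omega Z}\ne0$ for all $\omega\in\R$. If $\E g(t+Z)=0$ for all $t\in\R$, then $g=0$.
\item[(b)] Suppose that $Z\ge0$, that $0$ is in its support, and that $\E e^{-zZ}\ne0$ whenever $\re z\ge0$. If $\E g(t+Z)=0$ for all $t\ge0$, then $g=0$ on $[0,\infty[$.
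\end{enumerate}
\end{lem}

The next lemma is the key to the positive results.

\begin{lem}\label{key}
Suppose that Assumptions {\bf D} and {\bf Z} hold. Let $f$ be bounded and continuous, with $\Var r(\bX)>0$. Then $S(0)=S$. In particular, $S_1(0)$ is not empty.
\end{lem}

\pf We may assume that $r_\emptyset=0$. The support $J$ of $\rho$ is unbounded, by the argument of Subsection \ref{pfcor}. By continuity, $T_{0j}=0$ if and only if $f_j$ vanishes on $\theta_jJ$. Note also that
\begin{equation}\label{conv}
f_\emptyset(t)=\E f_j(t+\theta_jX_j)=\E f(t+\theta^T\bX).
\end{equation}
The transform of $\theta^T\bX$ is a product of transforms of $\rho$. Hence Lemma \ref{tauber} (a) applies to $\theta^T\bX$, and $f_\emptyset$ is not identically zero.

Suppose first that $J=\R$. If $T_{0j}=0$ for some $j\in S$, then $f_j=0$ on $\R$, and so $f_\emptyset=0$ by (\ref{conv}). This is impossible, and therefore $S_1(0)=S$.

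Suppose now that $J$ is a half-line. After a translation and a reflection, $J=[0,\infty[$. Let $S_+$ and $S_-$ be the sets of positive and negative coordinates of $\theta$. For $j\in S_+$, identity (\ref{conv}) and Lemma \ref{tauber} (b), applied to $\theta_jX_j$, give
$$T_{0j}=0\iff f_j=0\text{ on }[0,\infty[\iff f_\emptyset=0\text{ on }[0,\infty[\,.$$
The last condition does not involve $j$. Thus $S_1(0)$ contains either all of $S_+$ or none of it. The same holds for $S_-$, with the half-line $]-\infty,0]$.

If $S_-$ is empty and $f_\emptyset=0$ on $[0,\infty[$, then Lemma \ref{tauber} (b), applied to $\theta^T\bX$, gives $r(\bX)=0$, which is excluded. So $S_1(0)=S$ in this case, and likewise if $S_+$ is empty. If neither set is empty, at least one of them lies in $S_1(0)$, because $f_\emptyset\ne0$. Say it is $S_+$, and take $i\in S_+$ and $j\in S_-$. If $T_{ij}=0$, then for each $x\ge0$ the value $f_{ij}(\theta_ix+\theta_jy)$ does not depend on $y\ge0$. So $f_{ij}$ is constant on each half-line $]-\infty,\theta_ix]$, hence on $\R$. This contradicts $T_{0i}>0$. Therefore $S_-\subset S(0)$.\fin

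\begin{lem}\label{oracle}
Suppose that Assumption {\bf D} holds, and set
$$\Delta_s(t)=\sup_{\mathcal M(\rho,s)}\|r-r_{S(t)}\|^2 .$$
Then, for large $p$, uniformly over $\mathcal M(\rho,s)$,
$$\mathcal E(\hat r)\le C\left\{\Delta_s(2\eta)+n^{-2/s}+\psi_n\right\}.$$
\end{lem}

\pf Since $\|\hat r-r\|\le2$, the failure of (\ref{sandwich}) contributes at most $4/n$. When (\ref{sandwich}) holds, the procedure does not stop, and $\|r-r_{\hat S}\|^2\le\Delta_s(2\eta)$. The grid contains a vector $\theta'$ at $\ell_1$-distance at most $s/N\le6sn^{-1/s}$ from the restriction of $\theta$ to $\hat S$. As $f_{\hat S}$ is $1$-Lipschitz, $\|f_{\hat S}(\theta'^T\cdot)-r_{\hat S}\|^2\le Cn^{-2/s}$. It remains to apply Lemma \ref{fit}, conditionally on the first two parts of the sample.\fin
\medskip

The last preliminary result turns parity examples into regression data. Fix integers $d$ and $m$, and let $q=\lfloor p/(dm)\rfloor$. Arrange the first $dmq$ coordinates of $\bX$ into blocks $\bX_{l,j}\in\R^m$, where $1\le l\le d$ and $1\le j\le q$.

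\begin{lem}\label{reduction}
Suppose that Assumption {\bf P} holds, and let $\tau\ge2$ and $d\ge d(\tau)$. Let $g_1,\dots,g_d:\R^m\to\mathbb C$ have mean zero and modulus at most $1$ under $\rho^{\otimes m}$. Let $G:\R^{dm}\to[-1,1]$ satisfy
$$\Big|G(x_1,\dots,x_d)-\re\prod_{l=1}^dg_l(x_l)\Big|\le\delta\quad\text{almost surely},$$
and let $0<\kappa\le2^{-d-1}$. All these objects may depend on $p$, provided that $n\delta\to0$. Let $\mathcal M$ be the family of laws with $\bX\sim\rho^{\otimes p}$, $Y\in\{-1,1\}$ and
$$\E[Y|\bX]=\kappa\,G(\bX_{1,j_1},\dots,\bX_{d,j_d})$$
for some $(j_1,\dots,j_d)$. Then
$$\mathcal R_\tau(\mathcal M)\ge\kappa^2\left(\E G^2-o(1)\right).$$
If the $g_l$ are real-valued, the same is true for $0<\kappa\le1/2$.
\end{lem}

\pf We transform an example $(A,B)$ as follows. Draw $\varepsilon$ uniformly from $\{0,1\}^d$. Let $h_l$ be the real part of $g_l$ if $\varepsilon_l=0$, and its imaginary part otherwise. Put $w(\varepsilon)=\re\ii^{\varepsilon_1+\dots+\varepsilon_d}$. Since $h_l$ is centered and bounded by $1$, the measures $(1\pm h_l)\rho^{\otimes m}$ are probability measures. Draw independently
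$$\bX_{l,j}\sim(1+A_{l,j}h_l)\,\rho^{\otimes m},$$
and draw the leftover coordinates from $\rho$.

Averaging over $A$ shows that $\bX\sim\rho^{\otimes p}$, independently of $\varepsilon$. Given $(\bX,\varepsilon)$, the $A_{l,j}$ are independent with means $h_l(\bX_{l,j})$. Write $G_0=\re\prod_lg_l(\bX_{l,j_l})$. Expanding this product, we get
\begin{equation}\label{wB}
\E[w(\varepsilon)B\,|\,\bX]=2^{-d-1}\sum_\varepsilon w(\varepsilon)\prod_{l=1}^dh_l(\bX_{l,j_l})=2^{-d-1}G_0 .
\end{equation}
Finally, let $Y=\xi B$, where $\xi$ is a fresh random sign with mean $2^{d+1}\kappa\,w(\varepsilon)$. Then $\E[Y|\bX]=\kappa G_0$. The construction does not use the secret.

Let $\hat r$ be any estimate of cost at most $p^\tau$, and let $\bar r$ be $\hat r/\kappa$ truncated to $[-1,1]$. We compute $\hat r$ from $n$ transformed examples, generate $(\bX,\varepsilon)$ from the fresh matrix $A$, and return $H=w(\varepsilon)\bar r(\bX)$. All the draws from the measures $(1\pm h_l)\rho^{\otimes m}$ can be made in advance, as part of the auxiliary random vector. This predictor thus has cost $O(np+p^\tau)=O(q^\tau)$. By (\ref{wB}) and Assumption {\bf P},
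$$\E[\bar r(\bX)G_0]=2^{d+1}\E[HB]\longrightarrow0,$$
where the expectation includes the uniform choice of the secret.

Replacing the conditional mean $\kappa G_0$ by $\kappa G$ changes the law of $\mathcal D_n$ by at most $n\delta$ in total variation. Hence $\E[\bar r(\bX)G]\to0$ under the uniform mixture of the laws in $\mathcal M$. Under this mixture,
$$\E\big(\hat r(\bX)-\kappa G\big)^2\ge\kappa^2\,\E\big(\bar r(\bX)-G\big)^2\ge\kappa^2\left(\E G^2-2\,\E[\bar r(\bX)G]\right).$$
This holds along every sequence of estimates, which proves the claim. If the $g_l$ are real-valued, take $\varepsilon=0$ throughout and replace $2^{d+1}$ by $2$.\fin

\subsection{Proof of Theorem \ref{main}}
\paragraph{Part (i), fixed signal.} Here the constants may depend on $(f,\vartheta)$. The finitely many nonzero values of $T_{0j}$ and $T_{ij}$ with $i,j\in S$ depend neither on $p$ nor on the positions of the active variables. Since $\eta\to0$, Lemma \ref{key} shows that $S_1(2\eta)=S_1(0)\neq\emptyset$ and $S(2\eta)=S$ for large $p$. By (\ref{sandwich}), we then have $\hat S_1=S_1(0)$ and $\hat S=S$ with probability at least $1-1/n$. We work on this event, whose complement contributes at most $4/n$ to the risk.

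Fix $i\in S_1(0)$ and $j\in S\setminus\{i\}$, and let $u$ be the Euclidean unit vector proportional to $\theta_ie_i+\theta_je_j$. Then $r_{ij}=F(u^T\bX)$ for some $F\in\mathcal F_k$, and $r_{ij}$ is not constant, because $T_{0i}>0$. The list of Step 2 contains a vector within $\pi/n$ of $u$ or $-u$. By Lemma \ref{fit} with $I=\{i,j\}$, the function selected at this step is at mean squared distance $O(\psi_n)$ from $r_{ij}$. If $\varphi_j$ is the angle between the selected vector and $u$, Lemma \ref{angle} yields
$$\E\sin^2\varphi_j=O(\psi_n).$$
Since $\theta_i\ne0$, we have $|\hat\gamma_{ij}-\theta_j/\theta_i|\le C|\sin\varphi_j|$ as soon as $|\sin\varphi_j|$ is smaller than some constant. Two vectors of unit $\ell_1$-norm are at distance at most $2$, so in all cases
$$\big\|\hat\theta^{(i)}-\operatorname{sgn}(\theta_i)\,\theta\big\|_1\le C\sum_j|\sin\varphi_j| .$$
The link $f(\operatorname{sgn}(\theta_i)\,\cdot)$ belongs to $\mathcal F_k$ and is $1$-Lipschitz. Along $\hat\theta^{(i)}$, it therefore approximates $r$ with mean squared error $O(\psi_n)$. Lemma \ref{fit}, applied to Step 3, gives $\mathcal E(\hat r)=O(\psi_n)$.

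\paragraph{Part (i), uniform consistency.} By symmetry, the supremum defining $\Delta_s(t)$ may be restricted to indices supported in $\{1,\dots,s\}$, so it does not depend on $p$. In view of Lemma \ref{oracle}, it is enough to show that $\Delta_s(t)\to0$ as $t\to0$.

Take $t_l\to0$ and any sequence $(f^{l},\theta^{l})$ of links and indices, with regression functions $r^{l}$ and selected sets $S^{l}=S(t_l)$. Along a subsequence, $\theta^{l}\to\theta$, and $f^{l}$ converges locally uniformly to a bounded continuous $f$. Then $r^{l}\to r=f(\theta^T\cdot)$ in $L_2$. If $r(\bX)$ is not constant, Lemma \ref{key} and the continuity of (\ref{Tform}) show that $S^{l}$ eventually contains the support of $\theta$. So, whether it is constant or not, $r(\bX)$ is eventually a function of the variables in $S^{l}$. It follows that $\|r^{l}-r^{l}_{S^{l}}\|\le\|r^{l}-r\|\to0$, as required.

\paragraph{Part (ii), when Assumption Z fails.} Let $d=d(\tau)$. Choose $z$ with $\E e^{zX_1}=0$ and $|e^{zx}|\le b$ on the support of $\rho$. Take $m=1$, $\vartheta=(1/d,\dots,1/d)$ and $g_l(x)=e^{zx}/b$. Then
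$$\prod_{l=1}^dg_l(x_l)=F(\vartheta^Tx),\qquad\text{with }F(t)=b^{-d}e^{zdt}.$$
Each derivative of $F$ is bounded within distance $1$ of the convex hull of the support. Multiply $F$ by a smooth cut-off that equals $1$ on this hull and vanishes at distance more than $1$ from it. This leaves $F(\vartheta^Tx)$ unchanged almost surely, and all the derivatives become bounded on $\R$.

After multiplying $g_1$ and $F$ by $\ii$ if necessary, $G=\re F(\vartheta^Tx)$ is not almost surely zero. It is centered. For a small fixed $\kappa>0$, the link $f=\kappa\re F$ belongs to $\mathcal F_k$, and $v(f,\vartheta)=\kappa^2\E G^2>0$. Lemma \ref{reduction}, with $\delta=0$, gives the result.

\paragraph{Part (ii), lattice laws.} Write $x_l=a+hN_l$ with $N_l\in\mathbb Z$. Choose distinct primes $\pi_1,\dots,\pi_d$, so large that two given atoms of $\rho$ correspond to different residues modulo each of them. Let $\vartheta$ be the vector of unit $\ell_1$-norm proportional to $(1/\pi_1,\dots,1/\pi_d)$. Then $y=\sum_lN_l/\pi_l$ is an affine function of $\vartheta^Tx$. By the Chinese remainder theorem, there is an integer $M_l$ congruent to $1$ modulo $\pi_l$ and to $0$ modulo the other primes, so that
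$$e^{2\ii\pi N_l/\pi_l}=e^{2\ii\pi M_ly}.$$
Let $b_l$ be the mean of this quantity and put $g_l=(e^{2\ii\pi N_l/\pi_l}-b_l)/2$. These functions are centered, bounded by $1$ and not almost surely zero. Their product is $F(\vartheta^Tx)$ for a trigonometric polynomial $F$. We conclude as in the previous case.\fin

\subsection{Proof of Corollary \ref{bounded}}\label{pfcor}
If $\rho$ has bounded support, then $z\mapsto\E e^{zX_1}$ is an entire function of exponential type. If it had no zero, Hadamard's factorization theorem would make it equal to $e^{az}$ for some $a$. This forces $\Var X_1=0$, which is excluded. Every exponential is bounded on the support, so Assumption {\bf Z} fails.\fin

\subsection{Proof of Theorem \ref{rates}}
\paragraph{Lower bounds.} Let $d=d(\tau)$ and $m=\lfloor s/d\rfloor\ge s/(2d)$. Suppose that $\omega\ge1$ is such that $b=(\E e^{\ii\omega X_1})^m$ has modulus at most $n^{-2}$. Write $\Sigma(x)$ for the sum of the coordinates of a vector $x$. Choose $\zeta\in\{1,\ii\}$ so that
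$$G(x)=2^{-d}\re\big(\zeta e^{\ii\omega\Sigma(x)}\big),\qquad x\in\R^{dm},$$
satisfies $\E G^2\ge4^{-d}/2$. On $\R^m$, let $g_l=(e^{\ii\omega\Sigma}-b)/2$, and multiply $g_1$ by $\zeta$. The conditions of Lemma \ref{reduction} hold with $\delta=d\,n^{-2}$.

For $\kappa=2^{-d-1}(\omega s)^{-k}$, the function $\kappa G$ is a single-index function whose index has $dm\le s$ equal coordinates and whose link is in $\mathcal F_k$. Hence $\mathcal R_\tau(\mathcal M(\rho,s))\ge c\,\omega^{-2k}$ for large $p$. For the Gaussian law we may take $\omega=2\sqrt{\log n}$. If the density of $\rho$ has total variation at most $V$, with $V\ge1$, then $|\E e^{\ii\omega X_1}|\le V/\omega$ and we may take $\omega=Vn^{2/m}$. This gives both lower bounds.

\paragraph{Upper bounds.} By Lemma \ref{oracle}, and since $\eta\le C_0n^{-1/4}$, it suffices to prove that, for small $t$,
\begin{equation}\label{goal}
\Delta_s(t)\le C\big(\log(1/t)\big)^{-k}\ \text{ (Gaussian)},\qquad
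\Delta_s(t)\le C\,t^{1/(30s)}\ \text{ (Laplace)}.
\end{equation}
Let $i$ be a coordinate at which $|\theta_i|$ is maximal, and set $\mathcal I_j=\|r-r_{S\setminus\{j\}}\|^2$. We distinguish two cases, using Lemma \ref{norms} in each.
\begin{itemize}
\item[(A)] If $i\notin S_1(t)$, then $\|r_i-r_\emptyset\|^2\le Ct^{1/5}$. We shall bound $\Var r(\bX)$, which is at least $\|r-r_{S(t)}\|^2$.
\item[(B)] If $i\in S_1(t)$, then $\|r_{ij}-r_i\|^2\le Ct^{1/5}$ for all $j\in S\setminus S(t)$. We shall bound $\mathcal I_j$ for these $j$. By the Efron--Stein inequality, the sum of these terms is at least $\|r-r_{S(t)}\|^2$.
\end{itemize}

\paragraph{Gaussian law.} Let $u=\theta/\|\theta\|_2$, so that $u_i^2\ge1/s$. Expand $r(\bX)=\sum_la_lH_l(u^T\bX)$ in orthonormal Hermite polynomials. Since $\|\theta\|_2\le1$ and $|f^{(k)}|\le1$, we have $\sum_ll(l-1)\cdots(l-k+1)a_l^2\le1$. Thus $\sum_{l>D}a_l^2\le CD^{-k}$ for $D\geq 2k$.

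In case (A), $\|r_i-r_\emptyset\|^2=\sum_{l\ge1}a_l^2u_i^{2l}$, whence
$$\Var r(\bX)\le Cs^Dt^{1/5}+CD^{-k}.$$
In case (B), the coefficient of $H_{l-1}(X_i)H_1(X_j)$ in $r_{ij}-r_i$ is $\sqrt l\,a_lu_i^{l-1}u_j$. Therefore
$$\mathcal I_j=\sum_{l\geq1}a_l^2\left(1-(1-u_j^2)^l\right)\le\sum_{l\le D}l\,a_l^2u_j^2+CD^{-k}\le Cs^Dt^{1/5}+CD^{-k}.$$
The choice $D=\lfloor\log(1/t)/(10\log(2s))\rfloor$ gives the first half of (\ref{goal}).

\paragraph{Laplace law.} Let $\phi$ be a $2$-Lipschitz function bounded by $2$. Let $Z=\sum_{l\in I}\theta_lX_l$ with $I\subset S\setminus\{i\}$, and put $\Phi(x)=\E\phi(x+Z)$. We claim that, for $0<h\le1$,
\begin{equation}\label{deconv}
\E\,\phi(\theta_iX_i+Z)^2\le Ch^2+Ch^{-8s-2}\,\E\,\Phi(\theta_iX_i)^2 .
\end{equation}
Let $\chi$ be a smooth probability density supported in $[-1,1]$, and set $\chi_h=\chi(\cdot/h)/h$. Convolution with the law of $Z$ is inverted by the differential operator $P=\prod_{l\in I}(1-\theta_l^2\partial^2)$. Hence $\phi*\chi_h=\Phi*P\chi_h$, and
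$$|\phi(x)|\le2h+Ch^{-2s-1}\int_{x-1}^{x+1}|\Phi| .$$
Since $1/s\le|\theta_i|\le1$, the density of $\theta_iX_i$ is at least $e^{-s|x|}/2$. For $|x|\le4\log(1/h)$, the square of the last integral is therefore at most $Ch^{-4s}\E\Phi(\theta_iX_i)^2$. On the other hand, $\E e^{|\theta_iX_i+Z|/2}\le2$ by convexity, so $|\theta_iX_i+Z|$ exceeds $4\log(1/h)$ with probability at most $2h^2$. This proves (\ref{deconv}).

In case (A), apply (\ref{deconv}) with $\phi=f-r_\emptyset$ and $I=S\setminus\{i\}$. In case (B), apply it with $\phi(x)=f(x+\theta_jy)-\E f(x+\theta_jX_j)$ and $I=S\setminus\{i,j\}$, and integrate in $y$ with respect to $\rho$. We find that $\Var r(\bX)$, respectively $\mathcal I_j$, is at most $Ch^2+Ch^{-8s-2}t^{1/5}$. The choice $h=t^{1/(60s)}$ gives the second half of (\ref{goal}).\fin

\subsection{Proof of Theorem \ref{general}}
\paragraph{Lower bound.} Let $\rho$ be uniform on $\{-1,1\}$, and let $d\le K\tau+4$ be the smallest multiple of $4$ which is at least $d(\tau)$. On $\{-1,1\}^d$,
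$$x_1\cdots x_d=\cos\big(\pi(x_1+\dots+x_d)/2\big).$$
For $\kappa=(\pi d/2)^{-k}\le1/2$, the link $\kappa\cos(\pi d\,\cdot/2)$ belongs to $\mathcal F_k$. The real-valued case of Lemma \ref{reduction}, with $m=1$ and $g_l(x)=x$, shows that the lower limit is at least $\kappa^2\ge c\,\tau^{-2k}$.

\paragraph{Upper bound.} Let $D=\lfloor\tau\rfloor-3$. By Jackson's theorem, there is a polynomial $Q$ of degree at most $D$ with $|f-Q|\le C_kD^{-k}$ on $[-1,1]$. The absolute values of its coefficients sum to at most some constant $\Lambda=\Lambda(k,D)\geq1$. Because $\|\theta\|_1=1$, the expansion of $Q(\theta^T\mathbf x)$ in monomials also has $\ell_1$-norm at most $\Lambda$.

We minimize the empirical squared error over the polynomials in $\mathbf x$ of degree at most $D$ whose coefficients have $\ell_1$-norm at most $\Lambda$. After $n$ steps of the Frank--Wolfe algorithm, the optimization error is $O(\Lambda^2/n)$, see Jaggi \cite[Theorem 1]{Jaggi}. The cost is $O(n^2p^D)$, which is less than $p^\tau$ for large $p$.

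All monomials are bounded by $1$. By Bernstein's inequality, the empirical means of the products of two monomials, and of $Y$ with a monomial, have an expected maximal deviation $O(\sqrt{D\log(p)/n})$. Consequently, the risk is at most
$$C_k^2D^{-2k}+O\left(\Lambda^2\sqrt{D\log(p)/n}\right),$$
and the second term tends to zero.\fin

\subsection{Some technical lemmas}\label{tech}
Assumption {\bf D} is in force in this subsection.

\begin{lem}\label{dev}
There is an absolute constant $C_0$ such that, for large $p$, with probability at least $1-1/n$, all the differences $|\hat T_{0j}-T_{0j}|$ and $|\hat T_{ij}-T_{ij}|$ are at most $\eta=C_0\sqrt{\log(p)/n}$.
\end{lem}

\pf It suffices to control the empirical means of $U\one_{[X_i\le a,\,X_j\le b]}$, where $U$ is $1$, $Y_+$ or $Y_-$, and $a,b\in[-\infty,\infty]$. Suppose first that $a$ and $b$ are quantiles of $\rho$ of orders $l/n$, $0\le l\le n$. There are $O(p^4)$ such functions. Since $\E e^{|Y|}\le8e$ and $\log p\le n$, Bernstein's inequality shows that each empirical mean deviates by more than $C\sqrt{\log(p)/n}$ with probability at most $p^{-6}$, for an absolute constant $C$.

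The functions are nondecreasing in $a$ and $b$. As $\E[|Y|\,|\,\bX]\le4$, their expectations change by $O(1/n)$ between consecutive quantiles. The bound therefore extends to all $a$ and $b$.\fin

\begin{lem}\label{fit}
Let $\Theta$ be a deterministic list of at most $2n$ vectors, supported in a set $I$ and of $\ell_1$-norm at most $\max(s,2)$. The function $\tilde r$ returned by {\sc Fit}$(\Theta)$ satisfies
$$\E\|\tilde r-r_I\|^2\le C\Big\{\min_{\theta'\in\Theta}\ \inf_{g\in\mathcal F_k}\|g(\theta'^T\cdot)-r_I\|^2+\psi_n\Big\}.$$
\end{lem}

\pf Let $g\in\mathcal F_k$, and assume as we may that $M\ge10$. A cell that meets $[-M/10,M/10]$ has length at most $C(1+x^2)/M$, for any of its points $x$. We approximate $g$ by a Taylor polynomial on these cells and by $0$ on the others. This gives $\bar g\in\mathcal P$ with $|g(x)-\bar g(x)|\le C(1+x^2)^kM^{-k}$ on $\R$. By the moment condition, $\|(g-\bar g)(\theta'^T\cdot)\|^2\le CM^{-2k}$ for all $\theta'\in\Theta$.

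We now use Theorem 11.3 of Gy\"orfi, Kohler, Krzy\.zak and Walk \cite{GKKW}. It states that, for a bounded regression function and a bounded conditional variance, truncated least squares over a linear space of dimension $D$ has risk at most $CD\log(n)/n$ plus $8$ times the squared approximation error. We apply it to the regression of $Y$ on $(X_l)_{l\in I}$. Each fit $\tilde r_{\theta'}$ then satisfies
$$\E\|\tilde r_{\theta'}-r_I\|^2\le C\Big\{\inf_{g\in\mathcal F_k}\|g(\theta'^T\cdot)-r_I\|^2+\psi_n\Big\}.$$

Condition on these fits and put $e_{\theta'}=\|\tilde r_{\theta'}-r_I\|^2$. The variable $(Y-\tilde r_{\theta'})^2-(Y-r_I)^2$ has mean $e_{\theta'}$, and its absolute moment of order $l\ge2$ is at most $l!\,C^le_{\theta'}$. By Bernstein's inequality, with probability at least $1-e^{-x}$, its mean over the second half of the subsample is within $e_{\theta'}/2+C(x+\log n)/n$ of $e_{\theta'}$, simultaneously for all $\theta'$. On this event, $\|\tilde r-r_I\|^2\le3\min_{\theta'}e_{\theta'}+C(x+\log n)/n$. Integration in $x$ completes the proof.\fin

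\begin{lem}\label{angle}
Let $U=(X_1,X_2)$, let $u\in\R^2$ be a unit vector, and let $F\in\mathcal F_k$ be such that $F(u^TU)$ is not almost surely constant. There is $c>0$, depending on $F$, $u$ and $\rho$, with the following property. For every unit vector $u'$ making an angle $\varphi$ with $u$, and every measurable $g$,
$$\E\left[F(u^TU)-g(u'^TU)\right]^2\ge c\sin^2\varphi .$$
\end{lem}

\pf The support of $u^TU$ is an interval on which $F$ is not constant. It therefore contains an open interval $J$ on which $|F'|\ge c_1>0$. Choose a bounded set $E\subset\{x:u^Tx\in J\}$, of positive area $|E|$, on which the density of $U$ is at least $c_2>0$.

The line $\{u'^Tx=t\}$ meets the strip $\{u^Tx\in J\}$ in an interval, along which $F(u^Tx)$ is monotone with slope at least $c_1|\sin\varphi|$ in absolute value. Let $\ell(t)$ be the length of the intersection of this line with $E$. The integral of $[F(u^Tx)-g(t)]^2$ over this intersection is at least $c_1^2\sin^2(\varphi)\,\ell(t)^3/12$. Finally, H\"older's inequality gives $\int\ell(t)^3\,\mathrm dt\ge|E|^3/\operatorname{diam}(E)^2$.\fin

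\begin{lem}\label{norms}
We have $\|r_j-r_\emptyset\|^2\le CT_{0j}^{1/5}$ and $\|r_{ij}-r_i\|^2\le CT_{ij}^{1/5}$.
\end{lem}

\pf Write $r_{ij}-r_i=\Psi(X_i,X_j)$. The function $\Psi$ is bounded by $2$ and is $2$-Lipschitz in each variable. For an integer $L\ge1$, cut $]-L,L]^2$ into $4L^4$ squares of side $1/L$. By (\ref{Tform}), $|\E[\Psi\one_Q]|\le4T_{ij}$ for each square $Q$. In $\E\Psi^2$, replace one factor $\Psi$ by its value at the center of the square. This gives
$$\E\Psi^2\le32L^4T_{ij}+\frac8L+8\,\mathbb P(|X_1|\geq L)\le C\Big(L^4T_{ij}+\frac1L\Big).$$
Since $T_{ij}\le1$, we conclude by taking $L=\lceil T_{ij}^{-1/5}\rceil$, or by letting $L\to\infty$ if $T_{ij}=0$. The first inequality is proved in the same way.\fin

\end{document}
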